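\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}

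\begin{document}

\baselineskip=15.5pt

\title[Isomorphisms of vortex moduli spaces]{Isomorphisms of the vortex
moduli spaces associated to reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14D23, 14J50}

\keywords{Vortex moduli, quasimap, principal bundle, automorphism, Torelli}


\begin{abstract}
Let $\cQ$ be the moduli space of vortices, or quasimaps, on a compact Riemann
surface $X$ of genus at least two, for a connected reductive group $G$ acting
linearly on a vector space $V$. For vortices of large degree, we prove that $\cQ$
determines the Riemann surface $X$, the group $G$, the representation $V$, the
stability condition and the degree. Moreover, on the principal component, every
isomorphism between two such spaces is induced by isomorphisms of these data.
The one case we exclude is that of a direct factor with group $\CC^*$ in genus two.
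When $\cQ$ is a projective variety and $(G,V)$ is indecomposable, we obtain the full
automorphism group of $\cQ$ and all its vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ of genus $g\geq 2$. By a \emph{linear
model} we mean a triple $(G,V,\theta)$, where $V\neq 0$ is a finite dimensional
complex vector space, $G\subset \GL(V)$ is a connected reductive group, and $\theta$
is a character of $G$ for which $V$ has a stable vector. Here $v\in V$ is
\emph{stable} if $\la\theta,\eta\ra>0$ for every nontrivial one-parameter subgroup
$\eta$ of $G$ such that $\lim_{t\to0}\eta(t)v$ exists \cite{Ki}. The stable vectors
have finite stabilizers and form an open subset $V^s$. For $\beta\in\pi_1(G)$, let
$$
\cQ\,=\,\cQ(X,G,V,\theta,\beta)
$$
be the Deligne--Mumford stack of pairs $(P,s)$, where $P$ is a principal $G$-bundle
on $X$ of topological type $\beta$, and $s$ is a section of $V_P=P\times^GV$ that is
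stable at the generic point of $X$. When all semistable vectors are stable, these
pairs are the quasimaps from $X$ to $V/\!\!/_\theta G$ of \cite{CKM}. They correspond to
the vortices of the model on a surface of large area (see \cite{MR}, \cite{GSW}).

For $G=\GL(r,\CC)$, $V=\Hom(\CC^r,\CC^r)$ and $\theta=\det$, the space $\cQ$ is the
Quot scheme of torsion quotients of $\cO_X^{\oplus r}$. Biswas, Dhillon and Hurtubise
\cite{BDH} showed that in this case $\Aut^0(\cQ)=\PGL(r,\CC)$, and they deduced a
Torelli theorem. Their results were extended to related Quot schemes in \cite{BM} and
\cite{Ga}. Recently Bansal, Sarkar and Vats \cite{BSV} found all isomorphisms between
Quot schemes of torsion quotients of bundles of rank at least two. See \cite{Fa},
\cite{BG} for symmetric products, and \cite{Mun} for a Torelli theorem for stable
pairs. In each of these works the group and the representation are of one fixed kind.
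The arguments for Quot schemes rest on the morphism to a symmetric product of $X$,
which is not available for a general model.

We treat all linear models together, and ask how much of the gauge theory can be read
off from $\cQ$. Let $\delta(\beta)$ be the smallest slope among the vector bundles
associated to a $G$-bundle of type $\beta$ by the irreducible summands of $V$. In
Section \ref{se2} we attach a number $\delta_0$ to $(g,G,V,\theta)$, and we say that
$\cQ$ has \emph{large degree} if $\delta(\beta)\geq\delta_0$. Large degrees exist
precisely when some central one-parameter subgroup of $G$ has only positive weights on
$V$. This covers the models of projective toric varieties and of quivers without
oriented cycles. It also covers $G=H\cdot\CC^*$ for every connected semisimple
$H\subset \GL(V)$ having a stable point in $\PP(V)$.

The pair $(G,V)$ is a product of indecomposable pairs $(G_i,V_i)$, $1\leq i\leq\ell$,
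meaning that $G=\prod G_i$ and $V=\bigoplus V_i$. \emph{Whenever the genus is two, we
assume that none of the $G_i$ is $\CC^*$.} Our main result is the following Torelli
theorem (see Theorem \ref{thm1}).

\begin{theorem}\label{thm-i1}
Let $\cQ=\cQ(X,G,V,\theta,\beta)$ and $\cQ'=\cQ(X',G',V',\theta',\beta')$ have large
degree. They are isomorphic if and only if $X$ is isomorphic to $X'$ and there is a
linear isomorphism $V\to V'$ that carries $G$ to $G'$, the stable locus $V^s$ to
$(V')^s$, and $\beta$ to $\beta'$.
\end{theorem}

There are two evident sources of isomorphisms. An isomorphism $X\to X'$, together with
a polynomial isomorphism $V\to V'$ carrying $(G,V^s,\beta)$ to $(G',(V')^s,\beta')$,
induces an isomorphism $\cQ\to\cQ'$. Also, $\cQ$ is the product of the moduli spaces
for the $(G_i,V_i)$, so $\Aut(X)^\ell$ acts on it. Compositions of such isomorphisms
will be called \emph{natural}. The stack $\cQ$ need not be irreducible. In large
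degree, the pairs with $P$ semistable are dense in one irreducible component, the
\emph{principal component}. We prove (see Theorem \ref{thm1} and Corollary \ref{cor1}):

\begin{theorem}\label{thm-i2}
In large degree, every isomorphism $\cQ\to\cQ'$ agrees with a natural one on a dense
open substack of the principal component. If $\ell=1$ and $\cQ$ is a reduced and
irreducible projective scheme, then
$$
\Aut(\cQ)\,=\,\Aut(X)\times(\Gamma/G)\, ,\qquad
H^0(\cQ,\,T\cQ)\,=\,\Mor_G(V,V)/{\rm Lie}\,Z(G)\, .
$$
Here $\Gamma$ is the group of polynomial automorphisms of $V$ that normalize $G$ and
preserve $V^s$ and $\beta$, while $\Mor_G(V,V)$ is the space of equivariant polynomial
maps.
\end{theorem}

Some condition on the degree is needed in both theorems. In degree zero, the two
presentations ${\rm Gr}(k,r)={\rm Gr}(r-k,r)$ of a Grassmannian give the same $\cQ$, and
in degree two the Quot scheme of \cite{BDH} has an involution that is not natural
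\cite{BSV}. Our $\delta_0$ is not explicit. The excluded case contains the symmetric
products in genus two, which also require separate treatment in earlier work (see the
introduction of \cite{BSV}).

The proof begins by reading off the roots and the weights from the Chern character of
$T\cQ$. The Babylonian tower theorem then allows us to extend an isomorphism to pairs
with $s=0$. These pairs do not belong to $\cQ$, but a maximal torus of $G$ acts on some
of them. The weight spaces of the tangent complex there are Picard bundles, and we
recover the curve from them by the Fourier transform, following Mukai \cite{Muk}. The
last ingredient is Proposition \ref{prop-cov}. Like Lemma 2.1 of \cite{BDH}, it comes
from the negativity of the normal bundle of the diagonal in $X\times X$.

\section{Split bundles and covariants}\label{se2}

Fix a linear model and a type $\beta$ with $\delta(\beta)>0$. Let $T\subset B\subset G$
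be a maximal torus and a Borel subgroup, $\Lambda$ the character lattice of $T$, and $Z$
the identity component of the center $Z(G)$. There is a rational cocharacter
$\overline\beta$ of $Z$ with $\deg\chi(P)=\la\chi,\overline\beta\ra$ for all characters
$\chi$ of $G$ and all $P$ of type $\beta$. The number $\delta(\beta)$ is the minimum of
$\la w,\overline\beta\ra$ over the weights $w$ of $V$.

Let $\Omega\subset\Lambda$ be the set consisting of the weights of $V$ and the roots of
$G$, and put $n=\#\Omega$. It generates $\Lambda$, because $V$ is faithful. Since
$\overline\beta$ is positive on the weights and zero on the roots,
\begin{equation}\label{roots}
w\in\Omega\ \text{ is a root if and only if }\ -w\in\Omega\, .
\end{equation}
Let $m_w$ be the multiplicity of $w$ in $V$ if $w$ is a weight, and let $m_w=-1$ if $w$
is a root.

A \emph{circuit} is a minimal linearly dependent subset of $\Omega$. Being equal or
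lying in a common circuit is an equivalence relation on $\Omega$, and the spans of the
equivalence classes $\Omega_i$ are independent \cite[Chapter 4]{Ox}. Hence
$\Lambda=\bigoplus\mathbb Z\Omega_i$. If $\alpha\in\Omega_i$ is a root and
$w\in\Omega_j$ with $j\neq i$, then $\la w,\alpha^\vee\ra=0$, because the reflection of
$w$ lies in $\Omega$. So the root datum splits, and the classes
$\Omega_1,\ldots,\Omega_\ell$ correspond to the factors $(G_i,V_i)$.

Among the cocharacters $z$ of $Z$ that are positive on all the weights of $V$, consider
those minimizing $\sum_{w\in\Omega}\la w,z\ra$. They form a nonempty finite set $\cZ$,
which depends only on $(\Lambda,\Omega)$ by \eqref{roots}.

\begin{lemma}\label{lem-tower}
There is an integer $c\geq 4n+1$, depending only on $(G,V,\theta)$, with the following
property. Let $P$ be a $G$-bundle on $\PP^m$, $m\geq c-1$, such that $\ch_2(\ad P)=0$
and $\deg\theta(P)=\la\theta,z\ra$ for some $z\in\cZ$. If a section of $V_P$ is stable
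at a point $p$, then $\ad P$ is trivial on every plane through $p$.
\end{lemma}

\begin{proof}
On a line through $p$, the bundle $P$ is induced from $\cO(1)$ by a cocharacter $\eta$
of $T$. Let $I$ be the set of weights of $V$ with $\la w,\eta\ra\geq0$. Along the line,
the section lies in the sum of the weight spaces indexed by $I$, so this sum contains a
stable vector. Therefore $\theta$ is positive, away from the origin, on the rational
polyhedral cone dual to $I$. This cone contains $\eta$, and
$\la\theta,\eta\ra=\la\theta,z\ra$. It follows that $\eta$ belongs to a finite set
depending only on the model.

Let $E$ be the restriction of $\ad P$ to a plane through $p$. It has rank $\dim G$ and
vanishing Chern classes, and we have just bounded the slopes of its subsheaves. Such
bundles form a bounded family \cite[Theorem 3.3.7]{HL}. So we can choose $c$ with
$$
c-3\,>\,\sum_{i>0}\dim{\rm Ext}^1(E,\,E(-i))
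$$
for all of them. By the Babylonian tower theorem, in the form proved in \cite{CT}, a
bundle $E$ on $\PP^2$ that satisfies this inequality and extends to $\PP^{c-1}$ is a
direct sum of line bundles. As $\ch_2(E)=0$, these line bundles are trivial.
\end{proof}

Fix such a $c$. Choose $\delta_0>2g-2+c$ so that, whenever $\delta(\beta)\geq\delta_0$,
there are
\begin{itemize}
\item a cocharacter $\mu$ of $T$ with class $\beta$ in $\pi_1(G)$, such that
$\la\alpha,\mu\ra\geq 2g$ for all positive roots $\alpha$, and $\la w,\mu\ra>2g-2+c$
for all weights $w$ of $V$;

\item a cocharacter $\zeta$ of $Z$ such that, for all weights $w$ of $V$,
\begin{equation}\label{zeta}
\la w,\overline\beta-\zeta\ra\,>\,2g-2\qquad\text{and}\qquad
\la w,\overline\beta-(2g-1)\zeta\ra\,<\,0\, .
\end{equation}
\end{itemize}
This is possible, as we may take $\mu$ within bounded distance of $\overline\beta$, and
$\zeta$ within bounded distance of $\overline\beta/2$. From now on the degree is large,
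and $\mu$ and $\zeta$ are fixed.

Let $J$ be the Jacobian of $X$, and let $A$ be the moduli space of $T$-bundles of type
$\mu$. We choose an origin in $A$, making it an abelian variety. The stack of these
bundles is $A\times BT$. We normalize the universal bundle along a point $x_0\in X$. Each
$w\in\Lambda$ gives a line bundle $\cL_w$ on $X\times A$. Its restriction $\cL_{w,x}$
to $\{x\}\times A$ is the point
\begin{equation}\label{gamma}
\gamma_w(x)\,=\,w\otimes[x-x_0]\,\in\,\Lambda\otimes J\,=\,\Pic^0(A)\, .
\end{equation}

The stack $\Bun_G^\beta$ of $G$-bundles of type $\beta$ is smooth and irreducible, and
the semistable bundles are dense in it \cite{Ra}. Write $\cP$ for the universal bundle,
and $\pi$ for any projection with fiber $X$. The stack of $B$-bundles of type $\mu$
maps isomorphically onto a smooth locally closed substack $\fS\subset\Bun_G^\beta$,
a Harder--Narasimhan stratum \cite[Theorem 2.3.3]{Sc}. Each of these $B$-bundles reduces
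to $T$, because $\la\alpha,\mu\ra>2g-2$ for $\alpha>0$. Thus $A\to\fS$ is surjective.
By Serre duality, the conormal bundle of $\fS$ pulls back on $A$ to
\begin{equation}\label{conormal}
\bigoplus_{\alpha>0}(R^1\pi_*\cL_{-\alpha})^*\,=\,
\bigoplus_{\alpha>0}\pi_*(K_X\otimes\cL_\alpha)\, .
\end{equation}

Let $\fB\subset\Bun_G^\beta$ be an open substack containing $\fS$ such that
$H^1(X,V_P(-D))=0$ for all $P\in\fB$ and all effective divisors $D$ of degree $c$.
\emph{We allow ourselves to shrink $\fB$, always keeping $\fS\subset\fB$.} Let
$\cV=\pi_*V_\cP$ be the resulting vector bundle on $\fB$. Its total space, also denoted
by $\cV$, is the stack of all pairs $(P,s)$ with $P\in\fB$. Put
$$
U\,=\,\cV\cap\cQ\, .
$$
This is a dense open substack of the principal component. A section of $V_P$ can be
prescribed at $c$ distinct points of $X$. Consequently,
\begin{equation}\label{codim}
\cV\setminus U\ \text{ has codimension at least $c$ in every fiber of }\ \cV\to\fB\, .
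\end{equation}

\begin{lemma}\label{lem-lead}
Let $\mathcal E$ be a vector bundle on $\fB$ having a nonzero section that vanishes
on $A$. Then there are positive roots $\alpha_1,\ldots,\alpha_m$, with $m\geq1$, such that
$$
H^0(A,\,\mathcal E|_A\otimes\cL_{\alpha_1,y_1}\otimes\cdots\otimes\cL_{\alpha_m,y_m})
\,\neq\,0
$$
for general $(y_1,\ldots,y_m)\in X^m$.
\end{lemma}

\begin{proof}
The section vanishes along $\fS$ to some finite order $m\geq1$. Its leading term is a
nonzero section of $\mathcal E|_\fS$ tensored with the $m$-th symmetric power of the
conormal bundle. Pulling back to $A$ and using \eqref{conormal}, we get a nonzero
section of $\mathcal E|_A\otimes\bigotimes_{j=1}^m\pi_*(K_X\otimes\cL_{\alpha_j})$ for
some $\alpha_j>0$. Now evaluate the $j$-th factor at a general point $y_j$.
\end{proof}

\begin{proposition}\label{prop-cov}
Let $W$ be a finite dimensional representation of $G$. Then
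$H^0(X\times\fB,\,W_\cP)=W^G$. Every section of $W_\cP$ over $X\times\cV$ is of the form
$(x,P,s)\mapsto F(s(x))$ for some $G$-equivariant polynomial map $F:V\to W$.
\end{proposition}

\begin{proof}
We may assume that $W$ is irreducible. Fix $x\in X$, and take a section of $W_\cP$ over
$\{x\}\times\fB$. For $P\in A$, the automorphisms of $P$ induce the whole Borel subgroup
on the fiber over $x$, since the line bundles attached to the positive roots are
globally generated. If $W$ is nontrivial, then $W^B=0$, and so the section vanishes on
$A$. If $W$ is trivial, it vanishes on $A$ after a constant is subtracted. Now
$W_\cP|_{\{x\}\times A}$ is a sum of line bundles $\cL_{v,x}$. By \eqref{gamma}, for
$m\geq 1$ and general $y_j$, the line bundle
$\cL_{v,x}\otimes\bigotimes_j\cL_{\alpha_j,y_j}$ is a nontrivial element of
$\Pic^0(A)$, so it has no sections. Lemma \ref{lem-lead} shows that the section is zero.
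This proves the first statement.

Write $V=\bigoplus V_\chi$ and $\cV=\bigoplus\cV_\chi$ according to the characters
$\chi$ of $Z$, and let $Z$ act on $W$ by $\chi_0$. After polarization, a section of
$W_\cP$ over $X\times\cV$ is given by finitely many homomorphisms
$$
\phi\,:\,\cV_{\chi_1}\otimes\cdots\otimes\cV_{\chi_k}\,\longrightarrow\,W_\cP\, ,
\qquad \chi_1+\cdots+\chi_k=\chi_0\, ,
$$
of vector bundles on $X\times\fB$. Let $\mathcal K_\chi$ be the kernel of the
surjective evaluation map $\cV_\chi\to(V_\chi)_\cP$. We will show that $\phi$ vanishes
when one of its arguments lies in $\mathcal K_{\chi_i}$. Then $\phi$ comes from a
section of $\Hom(V^{\otimes k},W)_\cP$, and the first statement completes the proof.

Take $(x_1,P)\in X\times\fB$. For $x\in X$, let $P^x$ be the twist of $P$ by the
$Z$-bundle $\zeta(\cO_X(x-x_1))$. The condition that $P^x\in\fB$ for all $x$ is open,
and it holds for $P\in\fS$. So it is enough to treat those $(x_1,P)$ for which this
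condition holds and $P$ is semistable. We pull back $\phi$ along the curve
$x\mapsto(x,P^x)$, which passes through $(x_1,P)$.

Let $P_0$ be the twist of $P$ by $\zeta(\cO_X(-x_1))$. The family $\{P^x\}$ is the
twist of $P_0$ by $\zeta(\cO(\Delta))$, where $\Delta\subset X\times X$ is the
diagonal. The bundles $E_\chi=(V_\chi)_{P_0}$ and $W_{P_0}$ are semistable
\cite[Theorem 3.18]{RR}, and $H^1(X,E_\chi)=0$ by \eqref{zeta}. Put
$e=\la\chi,\zeta\ra>0$. Since $\cO(\Delta)|_\Delta=TX$, the order of the pole along
$\Delta$ filters the pullback of $\cV_\chi$, with successive quotients
$$
H^0(X,E_\chi)\otimes\cO_X\, ,\quad E_\chi\otimes TX\, ,\quad\ldots\, ,\quad
E_\chi\otimes(TX)^{\otimes e}\, .
$$
The projection to the last quotient is the evaluation map. This quotient has slope
$$
\sigma(\chi)\,=\,\la\chi,\overline\beta-(2g-1)\zeta\ra\,<\,0\, ,
$$
and all the other quotients have strictly larger slope. A tensor product of semistable
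bundles is semistable. Hence, along our curve,
$\cV_{\chi_1}\otimes\cdots\otimes\mathcal K_{\chi_i}\otimes\cdots\otimes\cV_{\chi_k}$
is filtered by semistable bundles of slopes greater than
$\sum_j\sigma(\chi_j)=\sigma(\chi_0)$. On the other hand, $W_\cP$ pulls back to
$W_{P_0}\otimes(TX)^{\otimes\la\chi_0,\zeta\ra}$, which is semistable of slope
$\sigma(\chi_0)$. There is no nonzero homomorphism from the former bundle to the latter.
\end{proof}

\section{Chern classes of the moduli space}

Let $\cQ'=\cQ(X',G',V',\theta',\beta')$ be a second moduli space of large degree. The
objects attached to it carry a prime. Until the end of the proof of Theorem \ref{thm1},
we fix an isomorphism
$$
\Phi\,:\,\cQ\,\longrightarrow\,\cQ'\, .
$$

The deformations of a pair $(P,s)$ are governed by the complex $\ad P\to V_P$,
$\xi\mapsto\xi\cdot s$, placed in degrees $-1$ and $0$ (compare
\cite[Section 5]{CKM}). On $\cQ$ its hypercohomology $\mathbb H^{-1}$ vanishes,
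$\mathbb H^0$ is the Zariski tangent space, and $\mathbb H^1$ contains the
obstructions. The Euler characteristic is constant, and $\mathbb H^1=0$ on $U$.
Therefore the locus where $\mathbb H^1=0$ is the locus where the Zariski tangent space
has the smallest dimension, and $\Phi$ respects it. This locus is smooth, and its
tangent bundle is the direct image of the universal complex. Let $(\cP',s')$ be the
pair on $X'\times U$ defined by $\Phi|_U$. The differential of $\Phi$ gives an
isomorphism
\begin{equation}\label{tangent}
R\pi_*[\ad\cP\to V_\cP]\,\cong\,R\pi'_*[\ad\cP'\to V'_{\cP'}]\qquad\text{on }U\, .
\end{equation}

Take $P\in A$. Let $H_P=H^0(X,V_P)$, and let $H_P^\circ\subset H_P$ be the set of
generically stable sections. The torus $T$ acts on $P$ by automorphisms, so there is a
morphism $[H_P^\circ/T]\to U$. Put $R={\rm Sym}(\Lambda_\QQ)=H^*(BT,\QQ)$. By
\eqref{codim}, the homomorphism $R\to H^*_T(H_P^\circ,\QQ)$ is bijective in
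cohomological degrees up to $2c-2$. Let $\varepsilon\in H^2(X',\QQ)$ be the class of a
point.

\begin{proposition}\label{prop-chern}
For every $P\in A$, there is an isomorphism $\lambda:T\to T'$ such that $\lambda^*$
maps the roots of $G'$ onto the roots of $G$, and the set of weights of $V'$ onto the
set of weights of $V$. Moreover, for some linear map $e:\Lambda'\to\QQ$, the
characteristic classes of $\cP'$ on $X'\times[H_P^\circ/T]$ are obtained from the Weyl
invariant polynomials by the substitution
$$
w\,\longmapsto\,\lambda^*w+e(w)\varepsilon\, ,\qquad w\in\Lambda'\, .
$$
\end{proposition}

\begin{proof}
Suppose first that $n\geq n'$. The ring $I'\subset{\rm Sym}(\Lambda'_\QQ)$ of Weyl
invariants is a polynomial ring on generators of degree at most $n'$. So the
characteristic homomorphism of $\cP'$ lifts to a graded homomorphism
$$
\rho\,=\,\rho_0+\varepsilon\rho_1\,:\,I'\,\longrightarrow\,R[\varepsilon]/(\varepsilon^2)\, .
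$$
For $k\geq1$, put $p_k=\sum_{w\in\Omega'}m'_ww^k\in I'$, and write
$\rho(p_k)=a_k+\varepsilon b_k$. For $w\in\Omega$, put
$$
r_w\,=\,\la w,\mu\ra+1-g\, ;
$$
it is nonzero by the choice of $\mu$. Compute $(k+1)!\,\ch_k$ on the two sides of
\eqref{tangent} by the Grothendieck--Riemann--Roch theorem. Since $c-1\geq 4n$, we
obtain the following equalities in $R$:
\begin{equation}\label{grr}
b_{k+1}+(1-g')(k+1)a_k\,=\,(k+1)\sum_{w\in\Omega}m_wr_w\,w^k\, ,\qquad 1\leq k\leq4n\, .
\end{equation}

The polynomial $\Pi(t)=\prod_{w\in\Omega'}(t-w)$ has coefficients in $I'$. Write
$\rho(\Pi)=\Pi_0+\varepsilon\Pi_1$. If $\mathsf S$ denotes the shift operator on
sequences, then $\Pi(\mathsf S)$ annihilates $(p_k)$. Hence
$$
\Pi_0(\mathsf S)a\,=\,0\, ,\qquad \Pi_0(\mathsf S)b\,=\,-\Pi_1(\mathsf S)a\, .
$$
Put $\Psi=\Pi_0^2$. It follows that $\Psi(\mathsf S)$ annihilates both $(b_{k+1})$ and
$((k+1)a_k)$. The degree of $\Psi$ is at most $2n$, so applying $\Psi(\mathsf S)$ to
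\eqref{grr} gives
$$
\sum_{w\in\Omega}m_wr_w\,w^k\Big((k+1)\Psi(w)+w\,\frac{d\Psi}{dt}(w)\Big)\,=\,0\, ,
\qquad1\leq k\leq 2n\, .
$$
The elements of $\Omega$ are distinct and nonzero in the fraction field $\mathbb K$ of
$R$. Hence the $2n$ vectors $(w^k)_{k=1}^{2n}$ and $((k+1)w^k)_{k=1}^{2n}$ are linearly
independent over $\mathbb K$, by the confluent Vandermonde determinant. Thus
$\Pi_0(w)=0$ for all $w\in\Omega$. As $\Pi_0$ is monic of degree $n'\leq n$, we
conclude that $n=n'$ and $\Pi_0=\prod_{w\in\Omega}(t-w)$.

If $n\leq n'$, the same argument applies to $\Phi^{-1}$. So $n=n'$ in all cases, and
the argument is valid for both $\Phi$ and $\Phi^{-1}$.

Extend $\rho_0$ to a homomorphism
$\lambda^*:{\rm Sym}(\Lambda'_\QQ)\to\overline{\mathbb K}$. It maps $\Omega'$
bijectively onto the set $\Omega$ of zeros of $\Pi_0$, and hence it maps $\Lambda'$
onto $\Lambda$. By symmetry the two lattices have the same rank, so $\lambda^*$ defines
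an isomorphism of tori. It respects the roots by \eqref{roots}.

No root of $G'$ vanishes at the $\mathbb K$-point $\lambda^*$, so the quotient by the
Weyl group is \'etale there. Therefore $\rho$ is the restriction of a substitution
$w\mapsto\lambda^*w+e(w)\varepsilon$, with $e:\Lambda'\to\mathbb K$ linear. Now
\eqref{grr} reads
$$
\sum_{w\in\Omega'}m'_w\,(e(w)+1-g')\,(\lambda^*w)^k\,=\,\sum_{w\in\Omega}m_wr_w\,w^k\, .
$$
By the Vandermonde determinant, the coefficients on the two sides agree. So $e(w)\in\QQ$
for all $w\in\Omega'$.
\end{proof}

\section{Extension across the zero section}

The following lemma is a local form of the argument of Grothendieck and Horrocks for
the splitting of vector bundles.

\begin{lemma}\label{lem-local}
Let $S$ be the spectrum of a regular local ring, with closed point $o$, and let
$S_0\subset S$ be a regular closed subscheme of dimension three. Let $S^\circ\subset S$
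be open, with $S^\circ\cap S_0=S_0\setminus\{o\}$. A vector bundle $E$ on $S^\circ$
that is trivial on $S_0\setminus\{o\}$ is trivial.
\end{lemma}

\begin{proof}
We use induction on $\dim S$, the case $S=S_0$ being clear. The complement of $S^\circ$
has codimension at least three, because it meets $S_0$ only in $o$. Hence
$H^1(S^\circ,E)$ is a finitely generated module \cite[Expos\'e VIII, 2.3]{SGA2}. Take a
regular hypersurface $S_1=\{t=0\}$ containing $S_0$, and put
$S_1^\circ=S_1\cap S^\circ$. By induction $E$ is trivial on $S_1^\circ$, whose
complement in $S_1$ also has codimension at least three. So $H^1(S_1^\circ,E)=0$.
Multiplication by $t$ is then surjective on $H^1(S^\circ,E)$, and this module vanishes
by Nakayama's lemma. A trivialization on $S_1^\circ$ therefore lifts to a homomorphism
$\cO^{\oplus r}\to E$. The line bundle $\det E$ is trivial, so the determinant of this
homomorphism extends to a function on $S$. It is a unit on $S_1$, and hence on $S$.
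\end{proof}

The assertions to be proved are symmetric in $\cQ$ and $\cQ'$. Replacing $\Phi$ by its
inverse if necessary, we assume from now on that $c\geq c'$. Fix $z\in\cZ$.

\begin{proposition}\label{prop-ext}
After shrinking $\fB$, the bundle $\cP'$ is the pullback of a $G'$-bundle on
$X'\times\fB$, again denoted by $\cP'$. Over $X'\times A\times BT$, it is induced from a
$T'$-bundle on which $T$ acts through an isomorphism $\lambda$ as in Proposition
\ref{prop-chern}. On all of $X'\times\fB$, the central automorphisms $z(t)$ act on
$\cP'$ through $z'=\lambda\circ z\in\cZ'$. The section $s'$ extends to $X'\times\cV$,
and vanishes on the zero section of $\cV$.
\end{proposition}

\begin{proof}
Take any $P\in A$, and let $\lambda$ be given by Proposition \ref{prop-chern}. Then
$z'=\lambda\circ z$ lies in $\cZ'$. Choose coordinates on $H_P$ in which $z$ acts
diagonally, with weights $d_i>0$. Let $\kappa:H_P\to H_P$ raise the $i$-th coordinate to
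the power $d_i$. This map is finite and flat, and it converts scalar multiplication into
the action of $z$. By \eqref{codim}, there is a linear subspace $Y\subset H_P$ of
dimension $c$ with $\kappa(Y\setminus\{0\})\subset H_P^\circ$. We obtain a morphism
$$
\PP^{c-1}\,=\,\PP(Y)\,\longrightarrow\,[H_P^\circ/T]\, .
$$
Pull back $(\cP',s')$ to $X'\times\PP^{c-1}$, and put $E=\ad\cP'$. The roots of $G'$
vanish on $z'$, and $\varepsilon^2=0$. So Proposition \ref{prop-chern} shows that
$\ch_1(E)=\ch_2(E)=0$ on $X'\times\PP^{c-1}$. It also shows that $\theta'(\cP')$ has
degree $\la\theta',z'\ra$ on $\{x\}\times\PP^{c-1}$.

Fix a plane $\PP^2\subset\PP^{c-1}$ and a point $p$ on it. The section $s'$ is stable at
$(x,p)$ for general $x\in X'$. By Lemma \ref{lem-tower}, the bundle $E$ is trivial on
$\{x\}\times\PP^2$ for these $x$. We claim that this holds for every $x$. Let
$L\subset\PP^2$ be any line. The zeroth direct image of $E(-1)|_{X'\times L}$ on $X'$
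vanishes, and the first direct image is a torsion sheaf. Its length is
$-\chi(X'\times L,E(-1))$, which is zero by Riemann--Roch. Thus
$H^1(\{x\}\times L,E(-1))=0$ for all $x$, and $E$ is trivial on $\{x\}\times L$. A
bundle on $\PP^2$ that is trivial on all lines is trivial
\cite[Chapter I, Theorem 3.2.1]{OSS}, which proves the claim.

The variety $\GL({\rm Lie}\,G')/{\rm Ad}(G')$ is affine, so any map to it from $\PP^2$
is constant. Hence the claim implies that $\cP'|_{\{x\}\times\PP^2}$ reduces to the
center of $G'$. In particular, $V'_{\cP'}$ is a sum of line bundles on
$\{x\}\times\PP^2$. It becomes trivial on the punctured cone
$\{x\}\times(\CC^3\setminus\{0\})$.

Let $\mathcal F$ be the direct image of $V'_{\cP'}$ under the inclusion
$X'\times U\subset X'\times\cV$. It is a coherent sheaf. Choose a smooth chart
$S\to\fB$, with a point $b$ over $P$, on which $\cV$ becomes $S\times H_P$ compatibly
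with the action of $z$. Apply Lemma \ref{lem-local} to the pullback by $\kappa$, at the
point $(x,b,0)$, with $S_0$ the germ of $\{x\}\times\{b\}\times\CC^3$. Since $\kappa$
is faithfully flat, we find that $\mathcal F$ is locally free at $(x,b,0)$. This holds
for all $x\in X'$ and $P\in A$. As $X'$ is proper, we can shrink $\fB$ so that
$\mathcal F$ is locally free along the whole zero section. The locus where it is not
locally free is closed and invariant under $z$, so this locus is now empty. Since
$\GL(V')/G'$ is affine, the $G'$-structure extends to $\mathcal F$ by Hartogs' theorem,
and so does $s'$. Thus $(\cP',s')$ extends to $X'\times\cV$.

Let $\cP'_0$ be the restriction of $\cP'$ to the zero section. Over $X'\times A$, the
torus $T$ acts on $\cP'_0$. This action defines a conjugacy class of homomorphisms
$T\to G'$, which is locally constant. Fix one $P\in A$ and its $\lambda$. Comparison of
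characteristic classes on $[H_P/T]$ shows that the conjugacy class is that of
$\lambda$. The frames on which $T$ acts through $\lambda$ form the required reduction
to $T'$. Since $X'\times\fB$ is connected, $z$ acts on $\cP'_0$ through $z'$ everywhere.
All weights of $z'$ on $V'$ are positive, so $s'$ vanishes on the zero section.

Finally, on any chart $S\to\fB$, the action of $\CC^*$ on $X'\times\cV_S$ through $z$
lifts canonically to $\cP'$. Multiply this lift by $(z')^{-1}$. For every vector bundle
$\mathcal E$ associated to $\cP'$, the new action is trivial over the zero section. The
weights of $z$ on $\cV_S$ are positive. So, by the graded Nakayama lemma, the invariant
sections of $\mathcal E$ restrict bijectively to the zero section, locally on
$X'\times S$, and they generate $\mathcal E$. This identifies $\mathcal E$ with the
pullback of its restriction. The identification is canonical and compatible with tensor
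products, so $\cP'$ is the pullback of $\cP'_0$.
\end{proof}

\section{Torus action and Picard bundles}

Identify $T'$ with $T$, and $\Omega'$ with $\Omega$, by means of $\lambda$. The reduction
in Proposition \ref{prop-ext} gives a line bundle $\cL'_w$ on $X'\times A$ for each
$w\in\Lambda$.

\begin{lemma}\label{lem-weights}
We have $g=g'$. There are isomorphisms
\begin{equation}\label{lin}
\cV\,\cong\,R\pi'_*V'_{\cP'}\qquad\text{on }\fB\, ,
\end{equation}
\begin{equation}\label{pic}
(R\pi_*\cL_w)^{\oplus|m_w|}\,\cong\,(R\pi'_*\cL'_w)^{\oplus|m'_w|}\qquad
\text{on }A\, ,\quad w\in\Omega\, .
\end{equation}
The restriction of \eqref{lin} to $A$ is the direct sum of the isomorphisms \eqref{pic}
over the weights of $V$.
\end{lemma}

\begin{proof}
Both sides of \eqref{tangent} are now defined on the smooth stack $\cV$, as perfect
complexes of amplitude $[-1,1]$. The complex of homomorphisms between any two such
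complexes has amplitude $[-2,2]$. By \eqref{codim}, its local cohomology along
$\cV\setminus U$ vanishes in degrees less than $c-2$, and $c-2\geq3$. So the isomorphism
\eqref{tangent} and its inverse extend uniquely to $\cV$, and remain inverse to each
other. On the zero section both $s$ and $s'$ vanish, and we get
$$
R\pi_*\ad\cP[1]\oplus\cV\,\cong\,R\pi'_*\ad\cP'[1]\oplus R\pi'_*V'_{\cP'}\, .
$$
The part on which $z$ has positive weights is \eqref{lin}. Over $A\times BT$, the part
of weight $w\in\Omega$ gives \eqref{pic}, and the part of weight zero gives $g=g'$.
\end{proof}

\begin{lemma}\label{lem-nu}
For all $w\in\Omega$ and $x\in X'$, the line bundle $\cL'_{w,x}$ lies in $\Pic^0(A)$.
\end{lemma}

\begin{proof}
Put $\nu_w=c_1(\cL'_{w,x})\in H^2(A,\QQ)$. It is additive in $w$. The line bundles
$\cL_w$ and $\cL'_w$ define morphisms from $A$ to components of the Picard schemes of
$X$ and $X'$. Let $\tau_w$ and $\tau'_w$ be the pullbacks of the two theta classes. Then
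$$
\ch(R\pi_*\cL_w)\,=\,r_w-\tau_w\, ,\qquad
\ch(R\pi'_*\cL'_w)\,=\,(r'_w-\tau'_w)\exp(\nu_w)\, ,
$$
where $r'_w$ is the Euler characteristic of $\cL'_w$ along $X'$. By \eqref{pic}, the
numbers $r_w$ and $r'_w$ have the same sign, and
$1-\tau_w/r_w=(1-\tau'_w/r'_w)\exp(\nu_w)$. Taking logarithms,
\begin{equation}\label{nu}
\nu_w\,=\,\frac{\tau'_w}{r'_w}-\frac{\tau_w}{r_w}\, ,\qquad
\Big(\frac{\tau'_w}{r'_w}\Big)^2\,=\,\Big(\frac{\tau_w}{r_w}\Big)^2\, .
\end{equation}

Write $H^1(A,\QQ)=\Lambda\otimes\mathsf H$, where $\mathsf H=H^1(J,\QQ)$. By the support
of a class in $H^*(A,\QQ)$ we mean the smallest subspace of $H^1(A,\QQ)$ whose exterior
algebra contains it. The class $\tau_w$ is a nondegenerate element of
$\bigwedge^2(w\otimes\mathsf H)$. Since $g\geq2$, the support of $\tau_w^2$ is all of
$w\otimes\mathsf H$. By \eqref{nu}, the support of $\tau'_w$ contains this space. It has
dimension at most $2g$, so the two spaces coincide. Hence
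$$
\nu_w\,=\,w^2\otimes\omega_w\,\in\,{\rm Sym}^2(\Lambda_\QQ)\otimes
\textstyle\bigwedge^2\mathsf H
$$
for some $\omega_w\in\bigwedge^2\mathsf H$.

Suppose that the class $\Omega_i$ containing $w$ has rank at least two. Then $w$ lies in
a circuit $\{w_1,\ldots,w_k\}$ with $k\geq3$. There is a relation $\sum q_jw_j=0$ with
all $q_j\neq0$, and it gives $\sum q_jw_j^2\otimes\omega_{w_j}=0$. The squares $w_j^2$
are linearly independent, since $w_k^2$ is the only one involving the monomial $w_1w_2$
in the independent variables $w_1,\ldots,w_{k-1}$. So $\nu_w=0$.

Suppose that $\Omega_i$ has rank one. Then $G_i=\CC^*$, so $g\geq3$. The classes
$\tau_w/|r_w|$ and $\tau'_w/|r'_w|$ are semipositive of type $(1,1)$ and rank $g$, with
the same support. Diagonalize them simultaneously, and let $t_1,\ldots,t_g>0$ be the
ratios of their eigenvalues. By \eqref{nu}, we have $t_jt_k=1$ for $j\neq k$. This forces
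all $t_j$ to be $1$, and again $\nu_w=0$.
\end{proof}

Let $\mathcal M$ be the Poincar\'e bundle on $\Pic^0(A)\times A$. By
\cite[Theorem 2.2]{Muk}, the integral transform $\mathsf F$ with kernel $\mathcal M$ is
an equivalence from the bounded derived category of coherent sheaves on $\Pic^0(A)$ to
that of $A$.

We will also use that the curve $X\subset J$ is not invariant under any nonzero
translation. Indeed, such a translation would be an automorphism of $X$ with no fixed
points and with Lefschetz number $2-2g$. As the kernel of $J\to\Lambda\otimes J$,
$a\mapsto w\otimes a$, is finite, it follows that the map $\gamma_w$ in \eqref{gamma} is
birational onto its image for every $w\in\Omega$.

\begin{proposition}\label{prop-curve}
After composing $\Phi$ with an element of $\Aut(X)^\ell$, there is an identification
of $X'$ with $X$ for which the restriction of \eqref{lin} to $A$ is induced by an
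isomorphism $V_\cP\to V'_{\cP'}$ over $X\times A$.
\end{proposition}

\begin{proof}
Let $w\in\Omega$. By Lemma \ref{lem-nu}, the bundle $\cL'_w$ defines a morphism
$\gamma'_w:X'\to\Pic^0(A)$. There are line bundles $M_w$ on $X$ and $M'_w$ on $X'$ with
$$
\cL_w\,=\,M_w\otimes(\gamma_w\times{\rm id})^*\mathcal M\, ,\qquad
\cL'_w\,=\,M'_w\otimes(\gamma'_w\times{\rm id})^*\mathcal M\, .
$$
So \eqref{pic} is the image under $\mathsf F$ of an isomorphism
\begin{equation}\label{fm}
(\gamma_w)_*M_w^{\oplus|m_w|}\,\cong\,R(\gamma'_w)_*(M'_w)^{\oplus|m'_w|}\, .
\end{equation}
Comparing supports, $\gamma'_w(X')=\gamma_w(X)$. The normalization of this curve is
$X$, so $\gamma'_w=\gamma_w\circ h_w$ for a nonconstant map $h_w:X'\to X$. Since
$g=g'\geq2$, the map $h_w$ is an isomorphism. Direct image under the normalization of a
curve is fully faithful on vector bundles. Therefore \eqref{fm} comes from an
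isomorphism of bundles on $X$. In other words, if $X'$ is identified with $X$ by $h_w$,
then \eqref{pic} is induced by an isomorphism
$\cL_w^{\oplus|m_w|}\cong(\cL'_w)^{\oplus|m'_w|}$ over $X\times A$.

It remains to compare the various $h_w$. Let $\sum_{j=1}^kq_jw_j=0$ be an integral
relation supported on a circuit, with all $q_j\neq 0$. Then $\sum q_j\gamma'_{w_j}=0$,
which gives
$$
\sum_{j=1}^{k-1}q_jw_j\otimes[h_{w_j}(x)-h_{w_k}(x)]\,=\,0\, ,\qquad x\in X'\, .
$$
Since $w_1,\ldots,w_{k-1}$ are independent, each $[h_{w_j}(x)-h_{w_k}(x)]$ lies in a
fixed finite subset of $J$. So it is constant in $x$. Translation by this constant
preserves $X$, so the constant is zero. Thus $h_w$ depends only on the class $\Omega_i$
containing $w$.

The map $h_w$ is characterized by the condition $\cL'_{w,x}\cong\cL_{w,h_w(x)}$ on the
stack $A\times BT$. An element $(f_1,\ldots,f_\ell)$ of $\Aut(X)^\ell$ acts on this
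stack, and for $w\in\Omega_i$ it pulls back $\cL_{w,x}$ to $\cL_{w,f_i^{-1}(x)}$.
Composing $\Phi$ with it replaces $h_w$ by $f_i^{-1}\circ h_w$. We can therefore
arrange that all the $h_w$ coincide.
\end{proof}

We make this adjustment, and identify $X'$ with $X$.

\begin{proposition}\label{prop-bundle}
After shrinking $\fB$, the vector bundles $V_\cP$ and $V'_{\cP'}$ on $X\times\fB$ are
isomorphic.
\end{proposition}

\begin{proof}
Fix $x\in X$. Using \eqref{lin}, consider the composition
\begin{equation}\label{comp}
\pi_*(V_\cP(-x))\,\longrightarrow\,\cV\,\cong\,\pi_*V'_{\cP'}\,\longrightarrow\,
V'_{\cP'}|_{\{x\}\times\fB}\, .
\end{equation}
It vanishes on $A$, by Proposition \ref{prop-curve}. Suppose that it is not zero. By
Lemma \ref{lem-lead}, there are weights $v,w$ and positive roots
$\alpha_1,\ldots,\alpha_m$, $m\geq1$, such that
$$
\Hom\big(\pi_*(\cL_w(-x)),\ \cL_{v,x}\otimes\cL_{\alpha_1,y_1}\otimes\cdots\otimes
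\cL_{\alpha_m,y_m}\big)\,\neq\,0
$$
for general $(y_1,\ldots,y_m)$. The first bundle is the image under $\mathsf F$ of a
sheaf supported on $\gamma_w(X)$, and the second is the image of a skyscraper sheaf. So
for general $(y_1,\ldots,y_m)$ there is a point $y\in X$ with
$$
v\otimes[x-x_0]+\sum_{j=1}^m\alpha_j\otimes[y_j-x_0]\,=\,w\otimes[y-x_0]\, .
$$
Pairing with $z$ gives $\la v,z\ra[x-x_0]=\la w,z\ra[y-x_0]$, which leaves only finitely
many possibilities for $y$. But the left side of the displayed equation is not constant
in $y_1$. This contradiction shows that \eqref{comp} vanishes for all $x$.

Consequently, \eqref{lin} descends to a homomorphism $V_\cP\to V'_{\cP'}$ on
$X\times\fB$. It is an isomorphism over $X\times A$, hence over $X\times\fS$, and hence
everywhere once $\fB$ is shrunk.
\end{proof}

\section{The Torelli theorem}

Recall that $\cQ$ and $\cQ'$ have large degree, and that factors with group $\CC^*$ are
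excluded in genus two.

\begin{theorem}\label{thm1}
Let $\Phi:\cQ\to\cQ'$ be an isomorphism. Then $X\cong X'$, and there is a linear
isomorphism $V\to V'$ carrying $(G,V^s,\beta)$ to $(G',(V')^s,\beta')$. On a dense open
substack of the principal component, $\Phi$ is isomorphic to a natural isomorphism.
\end{theorem}

\begin{proof}
We keep the reductions and identifications made above; in particular, $X'=X$. By
Proposition \ref{prop-bundle}, the bundle $\cP'$ is a $G'$-structure on $V_\cP$. It is
thus a section of the bundle associated to $\cP$ with fiber ${\rm Iso}(V',V)/G'$. This
fiber is an affine $G$-variety, so it embeds in a representation of $G$. By the first
part of Proposition \ref{prop-cov}, the section is given by a $G$-fixed point. Let
$\iota:V'\to V$ represent this point. Then $\iota^{-1}G\iota\subset G'$. By Proposition
\ref{prop-chern}, these connected groups have the same rank and the same number of
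roots, so they are equal. Using $\iota$, we may assume that
$$
V'=V\, ,\qquad G'=G\, ,\qquad\cP'=\cP\, ,\qquad\beta'=\beta\, .
$$
By the second part of Proposition \ref{prop-cov}, we have $s'=F(s)$ for some
$F\in\Mor_G(V,V)$. So $\Phi|_U$ is the restriction of the morphism
$$
F_*\,:\,\cV\,\longrightarrow\,\cV\, ,\qquad(P,s)\,\longmapsto\,(P,F(s))\, .
$$

We show that $F$ is invertible. Take $P\in A$. The polynomial map $F_*:H_P\to H_P$ is an
open immersion on $H_P^\circ$. By \eqref{codim}, its Jacobian determinant vanishes
nowhere. Its differential at the origin is induced by the differential $dF_0$. The
bundle associated to any nonzero subrepresentation of $V$ has nonzero sections, so
$dF_0$ is injective. Now $F^*$ is an endomorphism of $\CC[V]$ that respects the grading
given by $z$, in which only the constants have degree zero. It is bijective on the
cotangent space at the origin. Hence it is an automorphism.

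It remains to compare the stability conditions $\theta$ and $\theta'$. Being an
equivariant automorphism, $F$ preserves both stable loci. So $F_*$ preserves both $U$
and $U'=\cV\cap\cQ'$, and $U=\Phi(U)\subset U'$. The pairs on $X\times U'$ defined by
$\Phi^{-1}$ and by $F_*^{-1}$ are isomorphic over $X\times U$. By \eqref{codim} and
Hartogs' theorem, they are isomorphic everywhere. Thus $U'=F_*^{-1}(U')\subset\cQ$, and
so $U=U'$.

Suppose that a vector $v$ is stable for one of the two characters and not for the other.
After moving $v$ in its orbit, there is a nontrivial cocharacter $\eta$ of $T$ on which
the other character is nonpositive, and such that $v$ lies in the sum $V^+$ of the
weight spaces with $\la w,\eta\ra\geq0$. No vector of $V^+$ is stable for that
character. For $P\in A$, the subspace $V^+$ defines a globally generated subbundle of
$V_P$. Take a section $s$ of this subbundle with value $v$ at some point. Then $(P,s)$
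belongs to exactly one of $U$ and $U'$, a contradiction.

So the stable loci agree. The map $F$ defines a natural isomorphism $\cQ\to\cQ'$, and
this agrees with $\Phi$ on $U$.
\end{proof}

The converse assertion in Theorem \ref{thm-i1} is clear, so that theorem is proved.

Let $\Gamma$ be as in Theorem \ref{thm-i2}, and let $\Aut_G(V)\subset\Gamma$ be the
subgroup of equivariant automorphisms. The vector space $\Mor_G(V,V)$ is finite
dimensional, because $z$ has positive weights. As seen above, $\Aut_G(V)$ is its open
subset where $dF_0$ is invertible. So $\Aut_G(V)$ is a connected algebraic group with
tangent space $\Mor_G(V,V)$.

\begin{corollary}\label{cor1}
Assume that $\ell=1$ and that $\cQ$ is a reduced and irreducible projective scheme. Then
$$
\Aut(\cQ)\,=\,\Aut(X)\times(\Gamma/G)\, ,\qquad\Aut^0(\cQ)\,=\,\Aut_G(V)/Z(G)\, .
$$
In particular, $H^0(\cQ,\,T\cQ)=\Mor_G(V,V)/{\rm Lie}\,Z(G)$.
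\end{corollary}

\begin{proof}
The subgroup $G\subset\Gamma$ acts trivially on $\cQ$. By Theorem \ref{thm1}, the
homomorphism $\Aut(X)\times(\Gamma/G)\to\Aut(\cQ)$ is surjective.

Suppose that $(f,F)$ acts trivially, and let $\psi$ be the automorphism of $G$ induced by
$F$. The universal pair is isomorphic to its transform by $(f,F)$ over $X\times U$, and
hence over $X\times\cV$. Restricting to $X\times A\times BT$ in the zero section, we see
that $\psi|_T$ is conjugate to the inclusion of $T$. An automorphism of $G$ that fixes
$T$ pointwise is inner. So, after changing $F$ by an element of $G$, we have
$\psi={\rm id}$. The same restriction now gives $\gamma_w\circ f=\gamma_w$ for
$w\in\Omega$, and therefore $f={\rm id}$. The isomorphism is then an automorphism of
$\cP$ over $X\times\cV$ taking $s$ to $F(s)$. By Proposition \ref{prop-cov} for
$W={\rm End}(V)$, it comes from a map $V\to G$ that is equivariant for conjugation. This
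map is invariant under $z$, so it is constant and central. Thus $F\in Z(G)$, which
proves the injectivity.

The group $\Gamma/(G\cdot\Aut_G(V))$ embeds in the group of outer automorphisms of $G$
that preserve $\Omega$. The latter is finite, as $\Omega$ generates $\Lambda$. The group
$\Aut(X)$ is finite as well. So the connected algebraic group $\Aut_G(V)/Z(G)$ has finite
index in $\Aut(\cQ)$, and it is the identity component.
\end{proof}

For example, take $G=\GL(k,\CC)$, $V=\Hom(\CC^r,\CC^k)$ and $\theta=\det$, with
$2\leq k\leq r$. Then $\cQ$ is a Quot scheme of rank $k$ subsheaves of
$\cO_X^{\oplus r}$. In large degree it is irreducible and generically reduced of the
expected dimension \cite{BDW}, \cite{PR}, so it is a reduced local complete
intersection. Corollary \ref{cor1} gives $\Aut(\cQ)=\Aut(X)\times\PGL(r,\CC)$. For $k=r$
this agrees with \cite{BDH} and \cite{BSV}. For $r=2k$, it shows that the duality of the
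Grassmannian, which acts on the space of maps from $X$, does not extend to $\cQ$.

\end{document}
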